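\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\bC{\mathbf{C}}
\def\cO{\mathscr{O}}
\def\oo{\mathscr{O}_{\bC}}
\def\hO{\widehat{\mathscr{O}}}
\def\cP{\mathcal{P}}
\def\sX{\mathscr{X}}
\def\sY{\mathscr{Y}}
\def\sZ{\mathscr{Z}}
\def\sN{\mathscr{N}}
\def\rH{\mathrm{H}}
\def\rS{\mathrm{S}}
\def\Fq{\mathbb{F}_q}
\def\Fpb{\overline{\mathbb{F}}_p}
\def\rb{\overline{\rho}}
\def\BdR{\mathrm{B}_{\mathrm{dR},2}^+}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{secnumber}[theorem]{}
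\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\title[Uniformization with prescribed residual representation]
{$p$-adic uniformization with prescribed residual representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Zhu proved that the uniformizing Higgs bundle of a $p$-adic curve comes from a representation of the fundamental group, if the $p$-adic Simpson correspondence is defined by a suitable lifting of the curve. We show that, for $p$ large in terms of the genus, the reduction of this representation can be prescribed: on every curve, every continuous homomorphism $\pi_1\to\SL_2(\Fpb)$ occurs. The base field may be any complete algebraically closed extension of $\mathbb{Q}_p$. More generally, every such homomorphism has a lift on each irreducible component of the nilpotent cone in Hitchin's moduli space.
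\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on uniformizing representations}

\begin{secnumber}
Let $C$ be a smooth projective curve of genus $g\ge2$ and $L$ a theta characteristic. The isomorphism $L\simeq L^{-1}\otimes\Omega_C$ defines a nilpotent Higgs field on $L^{-1}\oplus L$, giving the \emph{uniformizing Higgs bundle}. Over the complex numbers, Hitchin \cite[\S~11]{Hit87} identified the corresponding representation with a lift to $\SL_2(\mathbb{R})$ of the Fuchsian representation of $C$. To obtain other representations one may vary the curve and its projective structure. Gallo, Kapovich and Marden \cite{GKM00} showed that every non-elementary representation into $\SL_2(\mathbb{C})$ then appears.

In this article we find a similar flexibility in the $p$-adic setting. It concerns reductions modulo $p$, and neither the curve nor the Higgs bundle has to move.
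\end{secnumber}

\begin{secnumber}
Let $\bC$ be a complete algebraically closed extension of $\mathbb{Q}_p$, with valuation ring $\oo$, and let $C$ be defined over $\bC$. The $p$-adic Simpson correspondence \cite{Fal05,AGT,Heu25} gives a fully faithful functor $\mathbb{H}_{\mathcal{C},\Exp}$ from continuous $\bC$-representations of $\pi_1(C)$ to Higgs bundles on $C$. It depends on an exponential $\Exp$ and on a flat lifting $\mathcal{C}$ of $C$ over $\BdR=\mathrm{B}_{\mathrm{dR}}^+/\xi^2$. The exponential is irrelevant for nilpotent Higgs fields, and we omit it. The dependence on $\mathcal{C}$ is studied in \cite{PY26}.

Suppose that $\bC$ is the completed algebraic closure of a discretely valued field with residue field $\Fpb$. Xu and Zhu \cite[Theorem~1.2.1]{XZ26} proved that a semi-stable Higgs bundle of rank two and degree zero, with non-zero nilpotent Higgs field, is of the form $\mathbb{H}_{\mathcal{C}}(\rho)$ for some $\mathcal{C}$ and $\rho$. For the uniformizing Higgs bundle they deduced a Hodge--Tate map onto $\mathbb{P}^1$, which plays the role of a uniformization of $C$.

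Their $\rho$ is a small deformation of an extension of two characters, so its reduction is reducible. The uniformizing representations of Shimura curves are quite different. So are those attached to canonical $p$-adic liftings of curves in characteristic $p$ by Mochizuki \cite{Moc96} and Lan--Sheng--Yang--Zuo \cite{LSYZ19}. These constructions apply only to special curves, which suggests the following question.
\end{secnumber}

\begin{question}\label{q:intro}
Fix $C$ and let $\mathcal{C}$ vary. Which homomorphisms $\pi_1(C)\to\SL_2(\Fpb)$ are reductions of representations attached to the uniformizing Higgs bundle?
\end{question}

\subsection{Main results: every residual representation occurs}

A \emph{lift} of a continuous homomorphism $\rb:\pi_1(C)\to\SL_2(\Fpb)$ is a continuous homomorphism $\rho:\pi_1(C)\to\SL_2(\oo)$ congruent to $\rb$ modulo the maximal ideal. From now on $\bC$ is arbitrary.

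\begin{theorem}\label{t:main}
For every $g\ge2$ there is an integer $p_0(g)$ with the following property. Let $p>p_0(g)$ and let $C$ be a smooth projective curve of genus $g$ over $\bC$. Let $(E,\Theta)$ be a rank-two Higgs bundle with trivial determinant and nowhere vanishing nilpotent Higgs field, for example the uniformizing Higgs bundle of any theta characteristic. Then, for every continuous $\rb:\pi_1(C)\to\SL_2(\Fpb)$, there are a flat lifting $\mathcal{C}$ of $C$ over $\BdR$ and a lift $\rho$ of $\rb$ such that
\[
\mathbb{H}_{\mathcal{C}}(\rho)\simeq(E,\Theta).
\]
\end{theorem}

There is no condition on the reduction of $C$, on the image of $\rb$, or on its ramification along the special fiber.

The proof is by continuity in the curve. We first treat a very degenerate curve by gluing local solutions. We then follow a solution along the moduli space of curves. The lifts of $\rb$ form a closed subspace of an open polydisc, and the danger is that the solution escapes to the boundary. To prevent this we construct a compact barrier which contains no representation with nilpotent Higgs field. It remains a barrier for nearby curves, and its preimages under Frobenius give barriers arbitrarily near the boundary for the \emph{same} neighborhood in moduli.

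\begin{coro}\label{c:main}
Keep the hypotheses of Theorem~\ref{t:main}.

\textnormal{(i)} For a suitable $\mathcal{C}$, the Higgs bundle $\Sym^n(E,\Theta)$ comes from a lift of $\Sym^n\rb$ for every $n\ge1$.

\textnormal{(ii)} Let $C'\to C$ be a Galois \'etale cover whose group embeds in $\SL_2(\Fpb)$. For a suitable $\mathcal{C}$, the cover $\widetilde{C}_\rho$ cut out by the representation attached to $(E,\Theta)$ is a pro-$p$ cover of $C'$.
\end{coro}

Theorem~\ref{t:main} is the extreme case of a statement on all nilpotent Higgs bundles. Let $L$ be a line bundle, $\lambda\in\rH^1(C,L^{-2})$ and $0\ne\eta\in\rH^0(C,L^{-2}\otimes\Omega_C)$. Write $E(\lambda,\eta)$ for the extension of $L$ by $L^{-1}$ with class $\lambda$ and Higgs field $\eta$. It is stable exactly when $\deg L\ge1$, and Theorem~\ref{t:main} concerns $\deg L=g-1$.

\begin{theorem}\label{t:types}
Let $p$, $C$ and $\rb$ be as in Theorem~\ref{t:main}.

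\textnormal{(i)} For each $1\le d\le g-2$ there is a pair $(L,\eta)$ with $\deg L=d$ such that every $E(\lambda,\eta)$ is of the form $\mathbb{H}_{\mathcal{C}}(\rho)$, for some $\mathcal{C}$ and some lift $\rho$ of $\rb$.

\textnormal{(ii)} There is a lift of $\rb$ whose Higgs field is zero.
\end{theorem}

We do not know whether the bound on $p$ is necessary. Without it we prove the following.

\begin{theorem}\label{t:allp}
Let $p$ be any prime and $g\ge2$.

\textnormal{(i)} Let $C$ and $(E,\Theta)$ be as in Theorem~\ref{t:main}. For every $n$ there is a lifting $\mathcal{C}$ such that $(E,\Theta)$ comes from a representation congruent modulo $p^n$ to a homomorphism into $\{\pm1\}$.

\textnormal{(ii)} For every power $q$ of $p$ there are Mumford curves of genus $g$ on which the conclusions of Theorems~\ref{t:main} and~\ref{t:types} hold for all $\rb$ with values in $\SL_2(\Fq)$.
\end{theorem}

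\subsection{Structure of the article}

Section~\ref{s:complement} recalls the nilpotent correspondence and proves some integral estimates. Degenerate curves are treated in \S~\ref{s:gluing}. The barrier is constructed in \S~\ref{s:barrier}, which is the source of the bound on $p$. In \S~\ref{s:proof} we prove the theorems and comment on their limits.

\section{Complement on nilpotent Higgs fields}\label{s:complement}

The letter $K$ denotes a complete algebraically closed extension of $\mathbb{Q}_p$. We trivialize $\mathbb{Z}_p(1)$, fix rational powers of $p$, and regard $\Fpb$ as a subring of $\cO_K/p$. Rank-two bundles have trivialized determinant. For a section $f$ of such a bundle, $N(f)$ is the endomorphism $v\mapsto\det(f,v)f$.

\subsection{Higgs--Tate torsors and types}

\begin{secnumber}\label{sss:canonical}
Let $Y$ be smooth over $K$ or over a perfectoid base, let $\Omega$ and $T$ be its relative cotangent and tangent bundles, and let $\nu:Y_v\to Y_{\text{\'et}}$ be the natural map. We work with vector bundles on $Y_v$, or \emph{$v$-bundles}; on a rigid space they are the same as pro-\'etale vector bundles. A \emph{lattice} is a locally free $\hO^+$-lattice. We have $R^1\nu_*\hO=\Omega$.

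Every $v$-bundle $V$ has a canonical Higgs field $\theta_V:V\to V\otimes\nu^*\Omega$. It is functorial in $V$ and $Y$, compatible with tensor operations, and zero if and only if $V$ is analytic; see \cite{RC}, \cite[Theorem~4.8]{Heu25} and \cite[\S~3]{HX24}.

An integral representation $\rho$ of $\pi_1(Y)$ gives a $v$-bundle $V_\rho$ with a lattice $V_\rho^+$. We view its Higgs field $\theta_\rho$ as a matrix of sections of $\nu^*\Omega$ on the universal pro-finite-\'etale cover $\widetilde{Y}$. It satisfies
\begin{equation}\label{eq:equivariance}
\rho(\gamma)\,\gamma(\theta_\rho)=\theta_\rho\,\rho(\gamma).
\end{equation}
If $\rho$ depends analytically on a point of a polydisc, then so does $\theta_\rho$. This follows by forming $\theta$ over a perfectoid cover of the polydisc and descending.
\end{secnumber}

\begin{secnumber}\label{sss:torsor}
Let $Y$ have relative dimension one. A \emph{Higgs--Tate torsor} is a $\nu^*T$-torsor $\cP$ with image $1$ in $\rH^0(Y,R^1\nu_*\nu^*T)=\rH^0(Y,\cO)$. If $\rH^2(Y,T)=0$, these exist and their classes form a torsor under $\rH^1(Y,T)$. If $x$ is a unit and $d\log x$ generates $\Omega$, then the Kummer cocycle of $x$, multiplied by $x\partial_x$, defines such a torsor $\cP_x$.

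For a nilpotent rank-two Higgs bundle $(E,\theta)$, let $\rS_\cP(E,\theta)$ be the twist of $\nu^*E$ by $\cP$ along $\partial\mapsto1+\theta(\partial)$. We fix signs so that its canonical Higgs field is $\theta$. The opposite twist turns a $v$-bundle with $\theta_V^2=0$ into an analytic bundle. Hence $\rS_\cP$ is an equivalence onto the rank-two $v$-bundles with nilpotent Higgs field.

On a projective curve $C$, the classes of Higgs--Tate torsors correspond bijectively to the liftings $\mathcal{C}$, and $\rS_\cP$ is the inverse of the Simpson correspondence \cite[\S~2.2]{XZ26}, \cite[\S\S~2, 5]{Heu25}.
\end{secnumber}

\begin{secnumber}
A \emph{type} on $C$ is either an integer $0\le d\le g-2$ or a theta characteristic. A Higgs bundle has type $0$ if its Higgs field vanishes. The bundle $E(\lambda,\eta)$ has type $\deg L$ if $1\le\deg L\le g-2$, and type $L$ if $\deg L=g-1$. The types index the irreducible components of the nilpotent cone in the moduli space of semi-stable $\SL_2$-Higgs bundles.

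Twisting does not change $(L,\eta)$, so we may speak of the type of a representation without choosing a lifting. The next lemma is the main observation of \cite[\S~4]{XZ26}.
\end{secnumber}

\begin{lemma}\label{l:change}
If $V_\rho\simeq\rS_\cP E(\lambda_0,\eta)$, then for all $\lambda$ and all $a\in K^\times$ there is a lifting $\mathcal{C}$ with $\mathbb{H}_{\mathcal{C}}(\rho)\simeq E(\lambda,a\eta)$.
\end{lemma}

\begin{proof}
We have $E(\lambda,a\eta)\simeq E(\lambda/a,\eta)$. Adding a class of $\rH^1(C,T)$ to $\cP$ has the same effect as adding its image under $\eta:T\to L^{-2}$ to the extension class. The cokernel of $\eta$ has finite support, so $\eta$ is surjective on $\rH^1$.
\end{proof}

\subsection{Integral estimates}

The first two lemmas are forms of the openness theorem of Heuer--Xu \cite[Theorem~9.2.1]{HX24}. We need them with congruences and for a varying curve.

\begin{lemma}\label{l:congruence}
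Let $V$ be a rank-two $v$-bundle on $C$ with a lattice $V^+$. Suppose that $V^+/p^a$ is the sheaf attached to $\rho:\pi_1(C)\to\SL_2(\cO_K/p^a)$. For $0<a'<a$, we have $V\simeq V_{\rho'}$ for some $\rho':\pi_1(C)\to\SL_2(\cO_K)$ congruent to $\rho$ modulo $p^{a'}$.
\end{lemma}

\begin{proof}
The primitive comparison theorem \cite[Theorem~5.1]{Sch13} and passage to the limit show that $\rH^0(\widetilde{C},\hO^+)=\cO_K$ and that $\rH^1(\widetilde{C},\hO^+/p^a)$ is almost zero. Hence $\rH^0(\widetilde{C},V^+)\to\rH^0(\widetilde{C},V^+/p^a)$ is almost surjective. Lift $p^{a-a'}$ times the standard basis and divide by $p^{a-a'}$. We obtain a basis of $V^+$ on $\widetilde{C}$ which is standard modulo $p^{a'}$. The action of $\pi_1(C)$ on it defines $\rho'$, and $\det\rho'=1$ because $\det V$ is trivial.
\end{proof}

\begin{lemma}\label{l:spread}
Let $X\to S$ be a smooth proper family of curves over a rigid space, and let $B$ be pro-\'etale over a rigid $S$-space. Let $V,V'$ be $v$-bundles on $X_B$ and $V'^+$ a lattice in $V'$. Suppose that $V\simeq V'$ over the completed algebraic closure of the residue field of a point $b\in|B|$. For every $n$, there is an \'etale neighborhood of $b$ over which $V$ has a lattice with $V^+/p^n\simeq V'^+/p^n$.
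\end{lemma}

\begin{proof}
We may take $B$ affinoid perfectoid. The geometric point $\overline{b}$ is the limit of its affinoid \'etale neighborhoods $B_i$. Choose a finite $v$-cover of $X_B$ by affinoid perfectoids $W_j$ on which $V$ and $V'^+$ are free. The ring $\varinjlim\cO(W_j\times_BB_i)$ has dense image in $\cO(W_j\times_B\overline{b})$. We can thus approximate the given isomorphism by maps $\phi_j:V'\to V$ over $W_j\times_BB_i$. By quasi-compactness, for large $i$ they are isomorphisms and $\phi_j^{-1}\phi_{j'}\in1+p^n\End(V'^+)$ on all overlaps. The lattices $\phi_j(V'^+)$ glue.
\end{proof}

\begin{secnumber}
Let $\mathfrak{C}$ be the stable model of $C$ over $\cO_K$. Its dualizing sheaf defines a lattice $\omega^+\subset\nu^*\Omega$, with dual $T^+$. All norms of differentials are taken with respect to $\omega^+$. Let $\Sigma\subset C$ be the set of points specializing to generic points of the special fiber. The supremum norm on $\rH^0(C,\Omega^{\otimes2})$ is attained on $\Sigma$.

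For $y\in\Sigma$, let $K_y$ be a completed algebraic closure of the completed residue field, and $G_y$ the Galois group. Let $\rho$ be an $\SL_2(\cO_K)$-local system on a dense Zariski open of $C$. We call $\rho$ \emph{unipotent modulo $p^a$} if, for each $y\in\Sigma$, some unimodular vector of $(\cO_{K_y}/p^a)^2$ is fixed by the inertia subgroup of $G_y$, for the action $v\mapsto\rho(\gamma)\gamma(v)$.
\end{secnumber}

\begin{lemma}\label{l:unipotent}
\textnormal{(i)} If $\rho$ is congruent modulo $p^a$ to a representation over $\Fq$, with $a\le1$, then it is unipotent modulo $p^a$.

\textnormal{(ii)} If $\rho$ is defined on $C$ and $\det\theta_\rho=0$, then $\rho$ is unipotent modulo $p$.

\textnormal{(iii)} If $\rho$ is unipotent modulo $p^a$ and $a>4/(p-1)$, then on $\Sigma$ we have
\[
\|\theta_\rho\|\le|p|^{-a},\qquad\|\det\theta_\rho\|\le|p|^{a/2}.
\]
\end{lemma}

\begin{proof}
(i) The value group at $y$ is divisible, so inertia is pro-$p$ and fixes a non-zero vector of $\Fq^2$.

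(ii) By \ref{sss:torsor}, $V_\rho$ contains an analytic line bundle. This gives a non-zero $G_y$-invariant vector, which we rescale by an element of $K$ to have norm one.

(iii) The fixed vector $v$ is defined over a finite unramified extension of the residue field. It spreads out to a unimodular section of $V_\rho^+/p^a$ over the generic fiber of an affine \'etale neighborhood in $\mathfrak{C}$, which we may take \'etale over a torus. Let $V_1^+\subset V_\rho^+$ be generated by local lifts of $v$ and by $p^{a/2}V_\rho^+$. For local sections $v'$ with $\det(v,v')=1$, the classes of $v$ and $p^{a/2}v'$ form a well-defined global basis of $V_1^+/p^{a/2}$.

Faltings' local theorem \cite[Theorem~3]{Fal05}, \cite[II.14]{AGT} states that a lattice which is trivial modulo $p^{2\alpha}$, with $\alpha>1/(p-1)$, has Higgs field divisible by $p^\alpha$. Thus $\theta_\rho(V_1^+)\subset p^{a/4}V_1^+\otimes\omega^+$, and both bounds follow.
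\end{proof}

\begin{lemma}\label{l:integral}
For $a>p/(p-1)^2$, some Higgs--Tate torsor on $C$ comes from $\rH^1(C_v,p^{-a}T^+)$.
\end{lemma}

\begin{proof}
Start with any $\cP$. After blowing up the nodes of $\mathfrak{C}$, we can cover $C$ by affinoids with units $x$ such that $d\log x$ generates $\omega^+$. On each of them $\cP\simeq\cP_x$ comes from a $T^+$-torsor. Hence the image of $\cP$ in $\rH^1(C_v,\nu^*T/T^+)$ is given by a \v{C}ech cocycle for an open cover of $C$.

By Ax's estimate \cite{Ax70}, an element within distance $1$ of all its Galois conjugates is within distance less than $|p|^{-a}$ of the ground field. So a section of $\nu^*T/T^+$ over an open of $C$ is locally represented, modulo $p^{-a}T^+$, by an analytic vector field. The space $|C|$ has cohomological dimension one. Therefore the image of $\cP$ in $\rH^1(C_v,\nu^*T/p^{-a}T^+)$ comes from a class in $\rH^1(C,T)$. We subtract this class from $\cP$.
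\end{proof}

\section{Gluing on a degenerate curve}\label{s:gluing}

In this section $p$ is arbitrary. The use of pairs of pants is modeled on \cite{GKM00}, and the patching of covers is classical; see \cite{HS99}.

\subsection{Local systems}

\begin{secnumber}
Take a tree with $g$ leaves and $g-2$ trivalent vertices, and attach a loop at each leaf. To each vertex we assign a copy of $\mathbb{P}^1$, whose points $0,1,\infty$ are indexed by the half-edges $b$ at that vertex. The local coordinates $x_b$ are $x$, $1-x$ and $1/x$. Let $\overline{b}$ be the half-edge opposite to $b$.

For $0<|t|<r^2<1$, we glue the affinoids $\{|x_b|\ge r\text{ for the three }b\}$ to the annuli
\[
A_b=\{x_bx_{\overline{b}}=t,\ |x_b|\le r,\ |x_{\overline{b}}|\le r\}
\]
along the circles $|x_b|=r$. The result is a Mumford curve $C_t$ of genus $g$, independent of $r$. We fix a compatible system of roots of $t$.
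\end{secnumber}

\begin{prop}\label{p:degenerate}
Fix a power $q$ of $p$. If $|t|$ is small enough, every $\rb:\pi_1(C_t)\to\SL_2(\Fq)$ has lifts of every type.
\end{prop}

\begin{secnumber}\label{sss:patch}
Let $\Pi_0$ be the profinite completion of the fundamental group of the surface obtained by gluing pairs of pants along our graph. By Riemann's existence theorem and van Kampen's theorem, a representation of $\Pi_0$ amounts to local systems on the curves $\mathbb{P}^1-\{0,1,\infty\}$, together with identifications $\Lambda_b=\Lambda_{\overline{b}}$ of their tangential fibers under which the two local monodromies are inverse.

Suppose that the monodromy is finite and that $k$ kills the local monodromies. For small $r$, the local system on $0<|x_b|\le r$ is attached to the $\mu_k$-set $\Lambda_b$ and the cover $u_b^k=x_b$. We extend it over $A_b$ by means of the cover $u_bu_{\overline{b}}=t^{1/k}$, and obtain a local system on $C_t$. Connected covers give connected covers.

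Let $H$ be the quotient of $\Pi_0$ by the intersection of the kernels of all homomorphisms to $\SL_2(\Fq)$. It is finite, so for small $t$ we get a surjection $\pi_1(C_t)\to H$. The groups $\pi_1(C_t)$ and $\Pi_0$ are abstractly isomorphic, so they have equally many homomorphisms to $\SL_2(\Fq)$. Hence every $\rb:\pi_1(C_t)\to\SL_2(\Fq)$ is obtained by gluing from a representation of $\Pi_0$.
\end{secnumber}

\begin{lemma}\label{l:flat}
Let $R$ be the $\mathbb{Z}$-scheme of homomorphisms from the discrete surface group to $\SL_2$. The map $R\to\mathbb{A}^{3g-3}_{\mathbb{Z}}$ given by the traces of the local monodromies is flat.
\end{lemma}

\begin{proof}
Since $R$ is locally defined by three equations in $\SL_2^{2g}$, it suffices to show that the geometric fibers have dimension at most $3g$. Given the traces, there are finitely many choices for the conjugacy classes $O_e$ of the local monodromies along the edges $e$. Fix one.

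At a vertex, the triples $(g_1,g_2,g_3)\in O_1\times O_2\times O_3$ with product one have dimension at most $\frac12\sum\dim O_j$. This is clear if some $g_j$ is central. Otherwise $g_1$ has two parameters, and $g_2$ lies in the affine plane of matrices with given $\tr g_2$ and $\tr g_1g_2$, on which the determinant is not constant.

The gluing along $e$ has $3-\dim O_e$ parameters. Forgetting the bases at all vertices but one, we find dimension at most $3(3g-3)-3(2g-3)=3g$.
\end{proof}

\begin{secnumber}\label{sss:exponents}
A local monodromy has \emph{exponent} $a\in(0,\frac12)\cap\mathbb{Q}$ if, over $\bC$, it is the sum of the characters $\pm a\in\mathbb{Q}/\mathbb{Z}$ of $\widehat{\mathbb{Z}}(1)$. By Lemma~\ref{l:flat}, a representation $\rb$ of $\Pi_0$ has a lift with any prescribed lifts of the local traces. (A lift on the discrete group has finite image modulo each $p^n$, so it extends to $\Pi_0$.) Roots of unity of $p$-power order reduce to $1$. Hence \emph{the exponents of the lifts of $\rb$ are dense in $(0,\frac12)^{3g-3}$}.
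\end{secnumber}

\subsection{A pair of pants}

\begin{secnumber}
Consider an $\SL_2(\oo)$-local system on $\mathbb{P}^1-\{0,1,\infty\}$ with exponents $a_1,a_2,a_3$. Take $k\ge4$ even with all $ka_b\in\mathbb{Z}$, and let $F\to\mathbb{P}^1$ be the Fermat cover with group $\mu_k^2$. We call the points above $0,1,\infty$ cusps. The local system extends to $F$ and defines an equivariant $v$-bundle $V$.

The invariant quadratic differential $\det\theta_V$ descends to $\mathbb{P}^1$ with at most three simple poles, so it vanishes. By averaging, choose an equivariant Higgs--Tate torsor $\cP_F$. Then $V=\rS_{\cP_F}(E,\theta)$ for an equivariant Higgs bundle, which is semi-stable \cite[Proposition~9.3.2]{HX24}. At a cusp, the point of $\cP_F$ fixed by $\mu_k$ identifies the fiber of $E$ with $\Lambda_b[1/p]$.

An eigenvector $v$ has \emph{weight} $m\in[0,1)$ if $u_b^{km}v$ is invariant. The weights at $b$ are $a_b$ and $1-a_b$. The inequalities below are the familiar ones for parabolic bundles of rank two; compare \cite{Bis98}.
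\end{secnumber}

\begin{lemma}\label{l:pants}
If all $a_b$ lie in $(\frac16,\frac13)$, then $\theta=0$. Consider also the two cases
\begin{align*}
\textnormal{(A)}&\quad a_1,a_2,a_3>\tfrac13,&(m_1,m_2,m_3)&=(1-a_1,1-a_2,1-a_3);\\
\textnormal{(B)}&\quad a_1>a_2+a_3,&(m_1,m_2,m_3)&=(1-a_1,a_2,a_3).
\end{align*}
Let $\beta_b$ be the fractional part of $2m_b$. In both cases $\theta$ has no zero outside the cusps. At $b$ its kernel has weight $m_b$, and $\theta/d\log u_b$ vanishes to order exactly $k\beta_b$.
\end{lemma}

\begin{proof}
We divide degrees on $F$ by $k^2$. Suppose that $\theta\ne0$. Let $M$ be its kernel, $m_b'$ the weights of $M$, and $k\beta_b'>0$ the orders of vanishing. Invariance of $\theta\in\rH^0(F,M^2\otimes\Omega)$ gives $\beta_b'\equiv2m_b'$ modulo $\mathbb{Z}$. If $z$ counts the other zeros on $\mathbb{P}^1$, then
\[
z+\textstyle\sum\beta_b'=2\deg M+1\le1.
\]
So $z=0$ and $\beta_b'$ is the fractional part of $2m_b'$. Since $\deg M\equiv\sum m_b'$ modulo $\mathbb{Z}$, the number of $b$ with $m_b'=1-a_b$ is odd. If it is three, the inequality says $\sum a_b\ge1$. If it is one, it says that the corresponding $a_b$ is at least the sum of the other two. These four conditions are mutually exclusive, and none holds on $(\frac16,\frac13)^3$.

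It remains to prove that $\theta\ne0$ in cases (A) and (B). It is enough to show that $E$ is unstable. Its invariant sections form a bundle $E_0$ of degree $-3$ on $\mathbb{P}^1$, and they vanish in $E$ to order at least $ka_b$ at $b$. In case (A), a line subbundle of $E_0$ of degree $\ge-1$ gives a subbundle of $E$ of degree at least $\sum a_b-1>0$. In case (B), the sections vanishing to order at least $k(1-a_b)$ at $b=2,3$ form a subsheaf of degree $-5$. It contains a line bundle of degree $\ge-2$, which gives a subbundle of $E$ of degree at least $a_1-a_2-a_3>0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:degenerate}}

\begin{secnumber}\label{sss:neck}
Let $\rho_0$ be a lift of $\rb$ on $\Pi_0$ for which every vertex is in case (A) or (B). We first construct a Higgs field on each annulus. Write $u=u_b$ and $u'=u_{\overline{b}}$.

Near the cusp $b$, choose an equivariant basis of $E$ of determinant one whose first vector spans the kernel of $\theta$, and rescale it by the square root of an invariant unit. This gives an equivariant trivialization $E\simeq\Lambda_b\otimes\cO$, equal to the identity at the cusp, in which
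\[
\theta=N(f)\,d\log u,\qquad f=u^{k\beta_b/2}v_b.
\]
Here $v_b$ is a constant vector of weight $m_b$, and $k\beta_b/2$ is a positive integer. On the other side we write in the same way $\theta=N(f')\,d\log u$, with $f'=u'^{k\beta_{\overline{b}}/2}v_{\overline{b}}$ and $d\log u=-d\log u'$. We define a Higgs field $\vartheta\,d\log u$ on $\Lambda_b\otimes\cO$ over the cover $uu'=t^{1/k}$ of $A_b$, as follows.

If $m_b=m_{\overline{b}}$, we call the edge \emph{balanced}. The vectors $v_b$ and $v_{\overline{b}}$ lie in different eigenlines, since the local monodromies are inverse. The group $\mu_k$ acts on $f$ and $f'$ by the same character of order at most two. We choose a sign and put $\vartheta=N(f\pm f')$. This is invariant and nowhere zero.

Otherwise $v_b$ and $v_{\overline{b}}$ are proportional and $\beta_b+\beta_{\overline{b}}=1$. We put
\[
\vartheta=N(f)+N(f')=(1+c_b\,t^{\beta_{\overline{b}}}x_b^{-1})\,N(f),\qquad c_b\in\bC^\times.
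\]
For small $t$ this has exactly one zero on $A_b$, and the zero is simple.

In both cases, on the circle $|x_b|=r$ we have $\vartheta=g_bN(f)g_b^{-1}$, where $g_b$ is equivariant, has determinant one, and tends to $1$ as $t\to0$. It is unipotent in the first case and diagonal in the second. The same holds at the other end. Moreover, the supremum of $\|\vartheta\|$ on the annulus tends to zero with $r$.
\end{secnumber}

\begin{secnumber}\label{sss:glue}
We now glue the $v$-bundles of $\rho_0$ on the affinoids at the vertices to the $v$-bundles on the $A_b$ descended from $\rS_{\cP_{x_b}}(\Lambda_b\otimes\cO,\vartheta\,d\log u)$.

Call a \emph{frame} a lattice whose reduction modulo $p$ is identified with $\Lambda_b\otimes\hO^+/p$. A twist $\rS_\cP(\Lambda_b\otimes\cO,\theta)$ acquires a frame from any reduction of $\cP$ to a lattice of $\nu^*T$ on which $\theta$ is divisible by $p$. For small $r$, the Kummer cocycle thus gives an equivariant frame on the annulus.

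On a fixed disc around the cusp, $\cP_F$ has an equivariant reduction to a constant multiple of $\hO^+\partial_u$. Since $\theta(\partial_u)$ vanishes at the cusp, this gives a frame near the cusp. At the cusp it agrees with the frame coming from $\rho_0$. Hence the two agree on $|x_b|\le r$ for small $r$.

On the circle $|u|=r^{1/k}$, the torsors $\cP_F$ and $\cP_{x_b}$ are isomorphic. Both have reductions to a multiple of $\hO^+\partial_u$ which is independent of $r$. The circle is isomorphic to the unit torus, and the torsion in $\rH^1(\hO^+)$ of the torus has finite exponent \cite[Lemma~5.5]{Sch13}. Averaging over $\mu_k$, we find an equivariant isomorphism $\cP_F\simeq\cP_{x_b}$ under which the reductions differ by multiples of $\partial_u$ bounded independently of $r$. For small $r$, the Higgs field is divisible by $p$ on these differences.

Fix such an $r$ and take $t$ so small that all $g_b\equiv1$ modulo $p$. The isomorphisms of torsors and the $g_b$ identify our $v$-bundles on the circles, compatibly with the frames and determinants. The glued bundle has a lattice whose reduction modulo $p$ is attached to the local system obtained from $\rho_0\bmod p$ in \ref{sss:patch}. By Lemma~\ref{l:congruence}, it is $V_\rho$ for a lift $\rho$ of $\rb$. Its Higgs field is nilpotent, with one simple zero for each unbalanced edge.

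If instead all exponents lie in $(\frac16,\frac13)$, the same construction with $\vartheta=0$ gives a lift of type $0$.
\end{secnumber}

\begin{secnumber}
It remains to choose the exponents. Let $1\le d\le g-1$. Root the tree at a leaf, and choose a set $J$ of $g-1-d$ of its trivalent vertices which contains all trivalent descendants of its members. We put the vertices of $J$ in case (B), with first half-edge pointing to the root, and the other trivalent vertices of the tree in case (A). We put the leaves in case (B), with first half-edge in the tree.

These conditions define a non-empty open set of exponents, as one sees by choosing the exponents from the root outwards. By \ref{sss:exponents}, some lift $\rho_0$ satisfies them. The unbalanced edges are exactly the two edges below each vertex of $J$. Thus $\theta_\rho$ has $2g-2-2d$ zeros, and its kernel $L^{-1}$ has degree $-d$.

For $d=g-1$ we must obtain all $2^{2g}$ theta characteristics. Take all exponents on the tree greater than $\frac13$. Each leaf can then be put in case (A) or (B), by taking the exponent of its loop greater than $\frac13$ or less than $\frac16$. On the annulus of the loop, $L^{-1}$ is generated by $u^{k/2}(f\pm f')$ in case (A) and by $f\pm f'$ in case (B). So $L$ has a generator with square $x_b^{-1}d\log x_b$, respectively $d\log x_b$. As $x_b$ is not a square on the annulus, $L$ determines these $g$ choices.

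Once they are fixed, we can still choose the sign in $f\pm f'$ on each loop. Changing a sign changes the gluing of $L$ by $-1$ at one end of the annulus. This twists $L$ by the double cover of $C_t$ defined by that loop. The $g$ resulting classes in $\rH^1(C_t,\mu_2)$ are independent. We obtain $2^g\cdot2^g$ distinct theta characteristics.

Only finitely many $\rb$ and $\rho_0$ were used, so one bound on $|t|$ serves for all of them. \qed
\end{secnumber}

\section{A barrier for the nilpotent locus}\label{s:barrier}

\subsection{The space of lifts}

\begin{secnumber}\label{sss:coordinates}
Let $C$ be a curve of genus $g$ over $K$. Identify $\Pi=\pi_1(C)$ with the completed surface group, with standard generators $\gamma_1,\dots,\gamma_{2g}$. Given $\rb:\Pi\to\SL_2(\Fq)$, choose $g_j\in\SL_2(W(\Fq))$ lifting $\rb(\gamma_j)$. For $x$ in the open unit polydisc $\mathbb{D}$ of dimension $6g$, put
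\[
\rho_x(\gamma_j)=g_j\begin{pmatrix}1+x_{j1}&x_{j2}\\x_{j3}&(1+x_{j2}x_{j3})/(1+x_{j1})\end{pmatrix}.
\]
The surface relation imposes three equations. They define the space $\sX\subset\mathbb{D}$ of lifts of $\rb$. By \ref{sss:canonical} we have an analytic map
\[
h:\sX\to\rH^0(C,\Omega^{\otimes2}),\qquad\rho\mapsto\det\theta_\rho.
\]
Every irreducible component of $h^{-1}(0)$ has dimension at least $6g-3-(3g-3)=3g$.
\end{secnumber}

\begin{lemma}\label{l:c}
There is a rational number $c\in(0,1]$, depending only on $g$, such that for all $p$ and $K$, every point of $R(\cO_K/p)$ is congruent modulo $p^c$ to a point of $R(\cO_K)$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $(p_i,K_i,\rho_i)$ for $c=1/i$. A non-principal ultraproduct $A$ of the rings $\cO_{K_i}$ is a valuation ring with algebraically closed fraction field. Put $\varpi=(p_i)$ and $\mathfrak{p}=\sqrt{\varpi A}$. The $\rho_i$ define $\rho\in R(A/\varpi)$. As $R$ is flat over $\mathbb{Z}$ by Lemma~\ref{l:flat}, the reduction of $\rho$ modulo $\mathfrak{p}$ lifts to $A_{\mathfrak{p}}$. Since $\mathfrak{p}A_{\mathfrak{p}}=\mathfrak{p}$, the lift lies in $R(A)$ and is congruent to $\rho$ modulo $\varpi^{1/n}$ for some $n$. This is a contradiction.
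\end{proof}

\begin{prop}\label{p:barrier}
There is an integer $p_0(g)\ge1+4/c$ with the following property. For $p>p_0(g)$ and any data as in \ref{sss:coordinates}, there are a linear map $\ell:\mathbb{A}^{6g}\to\mathbb{A}^{3g}$ defined over $\mathbb{Z}$ and $r\in|p|^{\mathbb{Q}}$, with $|p|^c<r<1$, such that no point of $\sX$ over any extension of $K$ satisfies
\begin{equation}\label{eq:barrier}
|x|=r,\qquad|\ell(x)|\le|p|^c,\qquad\|h(x)\|\le|p|^{c/2}.
\end{equation}
\end{prop}

The nilpotent cone has the expected dimension because it is isotropic \cite{Lau88,Gin01}. We adapt this argument to the locus where $h$ is merely small, using Goldman's symplectic form \cite{Gol84}.

\subsection{The cup product}

For cocycles $w_1,w_2$ with values in $\ad\rho$, let $\langle w_1,w_2\rangle\in K$ be the value of $\tr(w_1\cup w_2)$ on the fundamental class. The primitive comparison theorem identifies $\rH^2(C_v,\hO)$ with $K$, and almost identifies $\rH^2(C_v,\hO/\mu\hO^+)$ with $K/\mu\cO_K$ for $\mu\in K^\times$.

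\begin{lemma}\label{l:cup}
Let $\rho(z_1,z_2)$ be an analytic family in $\sX$ with Higgs field $\theta(z_1,z_2)$. Put $w_j=\partial_j\rho\cdot\rho^{-1}$ and $\theta_j=\partial_j\theta$, and evaluate at $z=0$. Then
\[
\psi(\gamma)=\tr\bigl(\theta_1w_2(\gamma)-\theta_2w_1(\gamma)+\theta\,[w_1(\gamma),w_2(\gamma)]\bigr)
\]
is a cocycle with values in $\rH^0(\widetilde{C},\nu^*\Omega)$. Its class in $\rH^1(C_v,\nu^*\Omega)$ satisfies $[\psi]\cup[\cP]=\pm\langle w_1,w_2\rangle$ for every Higgs--Tate torsor $\cP$.
\end{lemma}

\begin{proof}
Consider more generally two representations of $\Pi$ of the form
$\left(\begin{smallmatrix}A&w\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&w'\\0&A\end{smallmatrix}\right)$.
Let $\alpha$ and $\alpha'$ be the upper right blocks of their Higgs fields. By \eqref{eq:equivariance},
\[
A(\gamma)\gamma(\alpha)=\alpha+\theta_Aw(\gamma),\qquad
\alpha'A(\gamma)=\gamma(\alpha')+w'(\gamma)\gamma(\theta_A).
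\]
These equations show that $\psi_{w',w}(\gamma)=\alpha'w(\gamma)-w'(\gamma)\gamma(\alpha)$ is a cocycle.

Let $w'\cup w\in\rH^2(\Pi,K)=K$ be the class of $(\gamma,\gamma')\mapsto w'(\gamma)w(\gamma')$. If it vanishes, the two representations are a subobject and a quotient of a representation with diagonal blocks $1,A,1$. The corner $\alpha''$ of its Higgs field satisfies $\gamma(\alpha'')-\alpha''=\psi_{w',w}(\gamma)$. Both $\psi_{w',w}$ and $w'\cup w$ are additive under direct sums in $A$ and homogeneous in $w$. It follows that $[\psi_{w',w}]$ is a linear function of $w'\cup w$.

To compute this function take $A=1$, $w'\in\rH^1(C,\cO)$ and $w=\alpha\cdot[\cP]$ with $\alpha\in\rH^0(C,\Omega)$. Then $\alpha'=0$ and $[\psi_{w',w}]\cup[\cP]=\pm w'\cup w$. This is non-zero for some $w'$ and $\alpha$ by Poincar\'e duality, since $\rH^1(C,\cO)$ is isotropic and $\rH^0(C,\Omega)[\cP]$ is a complement to it. So the identity holds in general.

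Finally take $A=\ad\rho$, $w=w_2$ and $w'(\gamma)=\tr(w_1(\gamma)\,A(\gamma)(-))$. Then $\alpha=\theta_2$ and $\alpha'=\tr(\theta_1\,\cdot)$, so that $\psi_{w',w}=\psi$. Indeed, along a coordinate axis the representation
\[
\begin{pmatrix}\rho(z)&(\rho(z)-\rho(0))/z\\0&\rho(0)\end{pmatrix}
\]
is conjugate to $\rho(z)\oplus\rho(0)$ for $z\ne0$. Its Higgs field therefore has corner $(\theta(z)-\theta(0))/z$. We let $z$ tend to $0$ and tensor with $\rho(0)^\vee$.
\end{proof}

\subsection{Proof of Proposition \ref{p:barrier}}

\begin{secnumber}\label{sss:limit}
Suppose that the proposition fails for data $(K_i,C_i,\rb_i)$ with $p_i\to\infty$. Normalize the absolute value of $K_i$ by $|p_i|=2^{-\lfloor\sqrt{p_i}\rfloor}$, and put $a_i=5/(p_i-1)$. Then
\[
|p_i|^{a_i}\to1,\qquad|p_i|^{c/2}\to0.
\]
All limits are taken along a fixed non-principal ultrafilter. Bounded sequences in $\prod K_i$, modulo those tending to zero, form a complete algebraically closed field $K_\infty$ of residue characteristic zero. Power series which are uniformly bounded on a polydisc have a coefficientwise limit. On smaller polydiscs, taking limits commutes with Gauss norms, evaluation and composition.

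Remove a point from $C_i$ and lift the $\gamma_j$ to free generators of the new fundamental group, which is possible by Gasch\"utz's lemma. Then every $x\in\mathbb{D}$ defines a local system on the punctured curve. By Lemma~\ref{l:unipotent}(i) and (iii),
\begin{equation}\label{eq:bound}
\|\theta_{\rho_x}\|\le|p_i|^{-a_i}\quad\text{on }\Sigma,\qquad\text{if }|x|\le|p_i|^{a_i}.
\end{equation}
If moreover $x\in\sX_i$, the bound holds on all of $\widetilde{C}_i$. This follows from the maximum principle on the finite \'etale covers of the generic fibers of affine opens of $\mathfrak{C}_i$.

Let $U_i$ be the generic fiber of a dense affine open of $\mathfrak{C}_i$ avoiding the puncture. Then $x\mapsto\det\theta_{\rho_x}$ is analytic with values in the Banach space $\rH^0(U_i,\Omega^{\otimes2})$, which is of countable type. Compose it with a projection onto $\rH^0(C_i,\Omega^{\otimes2})$ of norm at most $|p_i|^{-a_i}$, and choose an orthonormal basis. This extends $h_i$ to a tuple of power series bounded by $|p_i|^{-3a_i}$ on $|x|\le|p_i|^{a_i}$.

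In the limit we obtain an analytic map $h_\infty$ on the open unit polydisc over $K_\infty$. The limits of the equations of $\sX_i$ define an open subspace $\sX_\infty$ of $R_{K_\infty}^{\mathrm{an}}$. Let $Y_\infty$ be the reduced zero locus of $h_\infty$ in $\sX_\infty$.
\end{secnumber}

\begin{lemma}\label{l:isotropy}
Let $\rho_i(z_1,z_2)$ be analytic families in $\sX_i\cap\{|x|\le|p_i|^{a_i}\}$ over the bidisc of radius $2$. If $h_i\circ\rho_i\to0$ uniformly, then $\langle w_1,w_2\rangle\to0$, in the notation of Lemma~\ref{l:cup}.
\end{lemma}

\begin{proof}
\emph{Step 1: a one-form attached to nilpotent matrices.} Let $K'$ be a complete valued field. Since $K'\langle z_1,z_2\rangle$ is factorial, every nilpotent $2\times2$ matrix $\vartheta$ over it is of the form $\eta N(f)$. Put
\[
\sigma(\vartheta)=\eta\det(f,df).
\]
This is independent of the factorization. For $G\in\SL_2(K'\langle z_1,z_2\rangle)$ and for the Gauss norm, we have
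\begin{equation}\label{eq:sigma}
\sigma(\vartheta)-\sigma(G^{-1}\vartheta G)=\tr(\vartheta\,dG\,G^{-1}),\qquad
\|\sigma(\vartheta)-\sigma(\vartheta')\|\le\|\vartheta-\vartheta'\|.
\end{equation}
The equality follows by replacing $f$ with $G^{-1}f$. For the inequality we work in the fraction field. Taking $\|f\|=1$ gives $\|\sigma(\vartheta)\|\le\|\vartheta\|$, so we may assume $\|\vartheta-\vartheta'\|<\|\vartheta\|$. After a constant integral change of basis we can then write $f=(1,\phi)$ and $f'=(1,\phi')$ with $\|\phi\|,\|\phi'\|\le1$. Now $\sigma(\vartheta)=\eta\,d\phi$, and both $\eta-\eta'$ and $\eta(\phi-\phi')$ have norm at most $\|\vartheta-\vartheta'\|$.

\emph{Step 2: approximation.} Fix $\varepsilon\in2^{\mathbb{Z}}$ and choose $\mu_i\in K_i$ of absolute value $\varepsilon$. Let $\theta^{(i)}$ be the Higgs field of $\rho_i$. At a geometric point of $\widetilde{C}_i$, it is a matrix of power series in $z$ times a generator of $\omega^+$. We claim that for almost all $i$, at every such point, this matrix is at distance less than $\varepsilon$ from some $\eta N(f)$, with $\eta$ and $f$ polynomial in $z$. Distances are measured on the unit bidisc.

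If not, choose points at which this fails. By \eqref{eq:bound} the matrices have a limit over a Tate algebra. Its trace and determinant vanish, so it is of the form $\eta N(f)$. Truncating $\eta$ and $f$ and lifting their coefficients gives a contradiction.

\emph{Step 3: conclusion.} These polynomial approximations spread out to \'etale neighborhoods on $\widetilde{C}_i$. For each of them, take the coefficient of $dz_1\wedge dz_2$ in $d\sigma$ at $z=0$. By the inequality in \eqref{eq:sigma}, the results glue to a section
\[
\kappa\in\rH^0(\widetilde{C}_i,\nu^*\Omega/\mu_i\omega^+).
\]
By \eqref{eq:equivariance} and the equality in \eqref{eq:sigma}, $\kappa-\gamma(\kappa)$ is the same coefficient of
\[
d\tr\bigl(\theta^{(i)}\,d\rho_i(\gamma)\,\rho_i(\gamma)^{-1}\bigr),
\]
namely $\psi(\gamma)$. Hence $[\psi]$ vanishes in $\rH^1(C_{i,v},\nu^*\Omega/\mu_i\omega^+)$. Take the cup product with a torsor provided by Lemma~\ref{l:integral} for $a=a_i$. Lemma~\ref{l:cup} gives $|\langle w_1,w_2\rangle|\le\varepsilon|p_i|^{-a_i}$ for almost all $i$. As $\varepsilon$ was arbitrary, the lemma follows.
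\end{proof}

\begin{secnumber}
We claim that $\dim Y_\infty\le3g$. In this paragraph cohomology over $K_\infty$ is that of the discrete surface group. A representation with $\rH^0(\ad\rho)\ne0$ lies in the centralizer of a non-zero element of $\mathfrak{sl}_2$. Such representations have dimension at most $2g+2\le3g$. So a component of $Y_\infty$ of larger dimension contains a smooth point $\rho$ with $\rH^0(\ad\rho)=0$.

At $\rho$ the three equations of $\sX_\infty$ have independent differentials. The tangent space is $Z^1(\ad\rho)$, of dimension $6g-3$. By Poincar\'e duality the radical of $\langle\ ,\ \rangle$ is the three-dimensional space of coboundaries. Isotropic subspaces thus have dimension at most $3g$. Hence there is a map from a bidisc to $Y_\infty$, centered at $\rho$, with $\langle w_1,w_2\rangle\ne0$.

Lift its coefficients, shrink the bidisc, and correct three coordinates by Hensel's lemma. After rescaling, our map is a limit of maps $\rho_i$ from the bidisc of radius $2$ to $\sX_i$, with $h_i\circ\rho_i\to0$ uniformly. The pairing is a universal polynomial in the values of $\rho$, $w_1$ and $w_2$ on the generators, so it commutes with the limit. This contradicts Lemma~\ref{l:isotropy} and proves the claim.

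Since $K_\infty$ has characteristic zero, we can choose $\ell$ over $\mathbb{Z}$ whose kernel meets the tangent cone of $Y_\infty$ at $0$ at most in the origin. For some $n\ge1$, the space $Y_\infty\cap\ker\ell$ then has no point with $|x|=2^{-n}$, over any extension of $K_\infty$. By assumption, for almost all $i$ there is a solution of \eqref{eq:barrier} with this $\ell$ and $r=2^{-n}$. The limit of these solutions is such a point, a contradiction. \qed
\end{secnumber}

\section{Proof of the main theorems}\label{s:proof}

\subsection{Representations of a given type in families}

In this subsection $p$ is arbitrary.

\begin{secnumber}
Fix $C$, a representation $\rb:\Pi\to\SL_2(\Fq)$ and a type $\tau$. Choose a connected $\bC$-variety $S$, finite \'etale over the moduli stack of pointed curves of genus $g$, with universal curve $X\to S$ and a point with fiber $C$. After enlarging the cover, the action of $\pi_1(S)$ on $\Pi$ fixes $\rb$, and $\tau$ extends to a type on all fibers.

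Let $\widetilde{S}$ be the universal pro-finite-\'etale cover of $S$, viewed as a diamond. Over it the fundamental groups of the fibers are identified with $\Pi$. We obtain a family of $v$-bundles on the fibers of $X$, parametrized by $\widetilde{S}\times\sX$.
\end{secnumber}

\begin{secnumber}\label{sss:Z}
Let $\sN\to S$ be the algebraic stack of nilpotent $\SL_2$-Higgs bundles. We describe the closure of the locus of type $\tau$. If $\tau=0$, let $\sZ$ be the stack of $\SL_2$-bundles.

Otherwise let $P\to S$ parametrize the pairs $(L,\langle\eta\rangle)$ of type $\tau$, where $\langle\eta\rangle$ is a line in $\rH^0(L^{-2}\otimes\Omega)$. If $\tau$ is a theta characteristic, then $P=S$. If $\tau=d$, then $P$ is finite \'etale over the relative symmetric power $\Sym^{2g-2-2d}X$. Let $\sZ$ parametrize a point of $P$, an $\SL_2$-bundle $E$, a line $\langle f\rangle\subset\rH^0(E\otimes L)$, and a scalar multiple $\theta$ of $\eta N(f)$, possibly zero. The map $\sZ\to\sN$ is proper. Let $\sN_\tau$ be its image.

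The stack $\sZ$ is smooth over $S$ of relative dimension $3g-3$, and the points of type $\tau$ are dense in each fiber. Indeed, the deformations of $(E,f)$ are controlled by the complex $\mathfrak{sl}(E)\to E\otimes L$, whose cokernel is torsion. They are therefore unobstructed, of dimension $2d+g-1$ with $d=\deg L$. The pairs for which $f$ has $e$ zeros have dimension $e+2(d-e)+g-1$, which is smaller if $e>0$.

The fibers of $\sN$ have pure dimension $3g-3$ \cite{Lau88,Gin01}. Thus each geometric fiber $\sN_{\tau,s}$ contains a substack $\sN_s^\circ$ which is open in $\sN_s$, consists of points of type $\tau$, and has dense preimage in $\sZ_s$.

Let $\sY\subset|\widetilde{S}\times\sX|$ be the set where $h=0$ and the Higgs bundle lies in $\sN_\tau$. It does not depend on the Higgs--Tate torsor, because $1+\theta(\partial)$ fixes $f$.
\end{secnumber}

\begin{lemma}\label{l:Y}
\textnormal{(i)} The set $\sY$ is closed.

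\textnormal{(ii)} For a $K$-point $s$ of $\widetilde{S}$, the points of type $\tau$ are dense in $\sY_s(K)$.

\textnormal{(iii)} The fiber $\sY_s$ is a union of irreducible components of $h^{-1}(0)\subset\sX_K$.
\end{lemma}

\begin{proof}
(i) We may pull back to an affinoid perfectoid $B$ over which $X$ is finite flat over $\mathbb{P}^1$, and then pass to the closed locus $h=0$. Choose a Higgs--Tate torsor on $X_B$. It turns our $v$-bundle into an analytic Higgs bundle. This is algebraic, by perfectoid GAGA \cite[\S~8]{HX24} applied to its direct image on $\mathbb{P}^1_B$. We get a map $\Spec\cO(B)\to\sN$, and the preimage of any closed substack is closed.

(ii) Fix a Higgs--Tate torsor $\cP$ on $X_s$, and let $\rho\in\sY_s(K)$. Lift its Higgs bundle to a point of a smooth chart of $\sZ_s$. By Lemmas~\ref{l:spread} and~\ref{l:congruence}, the nearby points of the chart come from representations close to $\rho$. Hence $\rho$ is a limit of representations whose Higgs bundles lie in $\sN_s^\circ$.

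(iii) Irreducible components are locally finite and compatible with extension of $K$ \cite{Con99}. By the proof of (ii), it suffices to show that $\sY_s$ contains every component $Y$ through a point $\rho$ with Higgs bundle in $\sN_s^\circ$. Let $Y'$ be the smooth locus of the reduced space $Y$. It is connected and dense.

Twist the $v$-bundle on $X_s\times Y'$ by the opposite of $\cP$. The result is analytic on each $X_s\times\{y\}$ and trivial on each $\{x\}\times Y'$. So its canonical Higgs field vanishes and it is analytic. By relative GAGA \cite{Kop74}, the preimages of $\sN_{\tau,s}$ and of $\sN_s-\sN_s^\circ$ are Zariski closed in $Y'$. They cover $Y'$, so one of them is $Y'$. By the proof of (i), the same then holds for $Y$. The point $\rho$ excludes the second possibility.
\end{proof}

\subsection{The continuity argument}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:types}]
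Let $p>p_0(g)$. By Lemma~\ref{l:change}, we have to show that $\rb$ has a lift of each type $\tau$. Call a point of the adic space $S^{\mathrm{an}}$ \emph{good} if it lies in the image of $\sY$. Since $\pi_1(S)$ fixes $\rb$, the set $\sY$ then has a point over each of its preimages in $\widetilde{S}$. Every curve of genus $g$ is a fiber of $X$, so there is a good point by Proposition~\ref{p:degenerate}.

We show that every point $s_0$ has an open neighborhood in which all points are good or none is. As $S^{\mathrm{an}}$ is connected, all points are then good, and Lemma~\ref{l:Y} gives a lift of type $\tau$ on $C$, defined over $\bC$. Below, absolute values at a point are those of its rank-one generization.

\emph{Step 1: a barrier near $s_0$.} Choose a point of $\widetilde{S}$ above $s_0$, and apply Proposition~\ref{p:barrier} to its geometric fiber to obtain $\ell$ and $r$. The norms on quadratic differentials come from a vector bundle on the moduli stack of stable curves over $\mathbb{Z}$. So $\|h\|$ is continuous on $\widetilde{S}\times\sX$. On Berkovich spaces, the set \eqref{eq:barrier} is therefore closed and proper over $\widetilde{S}$, and its image misses the chosen point. We find a connected open $U$ in a finite level of the tower $\widetilde{S}$, whose image in $S^{\mathrm{an}}$ contains $s_0$, such that \eqref{eq:barrier} has no solution above $U$.

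\emph{Step 2: Frobenius.} For $m\ge0$ put
\[
\sX_m=\bigl\{x\in\sX:\ |x|\le r^{1/q^m},\ |\ell(x)|\le|p|^{c/q^m}\bigr\}.
\]
These affinoids exhaust $\sX$. We claim that above $U$, every point $x'\in\sX_m$ with $h(x')=0$ satisfies $|x'|<r^{1/q^m}$.

Suppose that $x'$ is defined over $K$ and $|x'|=r^{1/q^m}$. Apply the $q^m$-th power endomorphism of $\cO_K/p$ to $\rho_{x'}$. By Lemma~\ref{l:c}, the result is congruent modulo $p^c$ to some $\rho_x$ with $x\in\sX(K)$. As the $g_j\bmod p$ and $\ell$ are defined over $\Fq$, we have, coordinatewise,
\[
x\equiv x'^{\,q^m},\qquad\ell(x)\equiv\ell(x')^{q^m}\pmod{p^c}.
\]
So $|x|=r$ and $|\ell(x)|\le|p|^c$. By Lemma~\ref{l:unipotent}(ii), $\rho_{x'}$ is unipotent modulo $p$. Frobenius on $\cO_{K_y}/p$ commutes with $G_y$ and preserves unimodular vectors. Hence $\rho_x$ is unipotent modulo $p^c$, on the same curve. Lemma~\ref{l:unipotent}(iii) gives $\|h(x)\|\le|p|^{c/2}$, contradicting Step~1.

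\emph{Step 3: solutions persist.} Let $U_m\subset U$ be the set of points above which $\sY$ meets $\sX_m$. It is closed, by Lemma~\ref{l:Y}(i) and compactness. We show that it is open.

Let $s:\Spa(K,K^+)\to\widetilde{S}$ be a geometric point above $U$ with $\sY_s\cap\sX_m\ne\emptyset$. By Lemma~\ref{l:Y}(iii), this intersection is a $K$-affinoid of dimension at least $3g$. By Step~2, $|x|<r^{1/q^m}$ on it. The map $\ell$ from it to the $3g$-dimensional polydisc of radius $|p|^{c/q^m}$ is thus proper, hence finite, hence surjective. So there is $\rho\in\sY_s(K)$ with
\begin{equation}\label{eq:interior}
\ell(x)=0,\qquad|x|<r^{1/q^m}.\tag{$*$}
\end{equation}

Choose an affinoid perfectoid pro-\'etale neighborhood $S'$ of $s$ and a Higgs--Tate torsor $\cP$ on $X_{S'}$. Choose a smooth chart $Z\to\sZ$ and $z\in Z(K)$ above $s$ with $\rS_\cP(E_z,\theta_z)\simeq V_\rho$. Over
\[
B=S'\times_SZ^{\mathrm{an}}\times\sX
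\]
we have two families of $v$-bundles, one coming from $Z$ and one from $\sX$. They are isomorphic at $(s,z,\rho)$. Since the corresponding Higgs bundles are algebraic, they are already isomorphic over the completed algebraic closure of the residue field.

Apply Lemmas~\ref{l:spread} and~\ref{l:congruence}. At every point of a neighborhood of $(s,z,\rho)$, the first bundle comes from a representation congruent modulo $p$ to the one defining the second. This representation lies in $\sY$. By \eqref{eq:interior}, it lies in $\sX_m$ if the neighborhood is small. As $Z^{\mathrm{an}}\times\sX$ is flat over $S^{\mathrm{an}}$, the neighborhood has open image in $U$. So $U_m$ is open.

Each $U_m$ is therefore empty or equal to $U$. Their union is the set of good points of $U$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Assertion (i) holds because $\mathbb{H}_{\mathcal{C}}$ is a tensor functor. For (ii), apply Theorem~\ref{t:main} to a representation $\rb$ with kernel $\pi_1(C')$. The group $\rho(\pi_1(C'))$ is pro-$p$.
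\end{proof}

\begin{proof}[Proof of Theorem \ref{t:allp}]
Assertion (ii) follows from Proposition~\ref{p:degenerate} and Lemma~\ref{l:change}. Assertion (i) is a variant of the argument of \cite{XZ26}. Let $L$ be the type of $(E,\Theta)$ and $L_0$ an odd theta characteristic. Since $\rH^0(C,L_0)\ne0$, the trivial Higgs bundle lies in $\sN_{L_0}$. By Lemma~\ref{l:Y}(ii), the trivial representation is a limit of representations of type $L_0$. Twist them by the character of order at most two attached to $L\otimes L_0^{-1}$, and apply Lemma~\ref{l:change}.
\end{proof}

\subsection{Comments}

\begin{secnumber}
The natural statement is Theorem~\ref{t:main} for every prime, and we have not proved it. The local Simpson correspondence controls the Higgs field with a loss of about $|p|^{1/(p-1)}$, whereas Frobenius is available only modulo $p$. The proof of Proposition~\ref{p:barrier} needs a wide range of radii between these two scales. As written, it gives no explicit value of $p_0(g)$.
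\end{secnumber}

\begin{secnumber}
One cannot ask in Theorem~\ref{t:main} for $\rho$ to approximate a given lift of $\rb$ to arbitrary precision. For instance, Lemma~\ref{l:Y} shows that the trivial representation is a limit of representations of type $L$ if and only if $\rH^0(C,L)\ne0$.

In Theorem~\ref{t:types}(i) the pair $(L,\eta)$ depends on $\rb$, and we do not claim that both can be prescribed. Finally, Faltings \cite[\S~5]{Fal05} asked whether every semi-stable Higgs bundle of degree zero comes from a representation. For the uniformizing Higgs bundle, that question concerns the domain of the partially defined map $\mathcal{C}\mapsto\rb^{\,\mathrm{ss}}$. Our arguments do not address it. Theorem~\ref{t:main} determines the image of this map, and answers Question~\ref{q:intro} for $p>p_0(g)$.
\end{secnumber}

\end{document}
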